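\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Equilibrium finiteness and Saari's conjecture\\
for the spatial restricted $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
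We prove three results on a test particle attracted by finitely many
positive point masses. First, the sum of a centrifugal term and Riesz
potentials has finitely many equilibria up to rotational symmetry, in
every dimension and for every positive real exponent. Second, for
Newtonian centers rotating uniformly in space, not all on the rotation
axis, every motion with constant amended potential is an equilibrium.
This is Saari's conjecture for the spatial circular restricted $N$-body
problem. Third, we prove the restricted form of Saari's homographic
conjecture in space, for every homographic motion of the primaries.
\end{abstract}

\section{Introduction}

In a frame that rotates with a system of point masses, a massless
particle feels a potential made of a quadratic term and attracting
terms. One may ask whether this potential has finitely many equilibria,
and whether the particle can travel along one of its levels.
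\citet{Zhou2026} answered both questions for Newtonian centers and a
particle in one plane. That paper leaves aside spatial motion and
noncircular motion of the primaries. We settle both cases, and begin
with the equilibria.

Throughout, the centers $a_1,\dots,a_n$ are pairwise distinct and the
masses $m_1,\dots,m_n$ are positive. Let $\Pi$ be the orthogonal
projection of $\R^d$ onto a subspace of codimension zero or one, and put
\begin{equation}\label{eq:Omega-alpha}
 \Omega_\alpha(q)=\frac{\omega^2}{2}|\Pi q|^2+
 \sum_{j=1}^n\frac{m_j}{|q-a_j|^{\alpha}},\qquad
 \cN=\{v\in\Pi\R^d:\ v\cdot a_j=0\text{ for all }j\}.
\end{equation}
The orthogonal group $O(\cN)$, acting trivially on $\cN^\perp$,
preserves $\Omega_\alpha$.

\begin{theorem}\label{thm:equilibria}
Let $d\ge2$, $n\ge1$, $\alpha>0$ and $\omega\in\R$. The critical set of
$\Omega_\alpha$ in $\R^d\setminus\{a_1,\dots,a_n\}$ is a finite union of
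$O(\cN)$-orbits. It is finite if $\dim\cN\le1$ or if $\omega=0$.
\end{theorem}

For $d=2$, $\alpha=1$, $\Pi=\Id$ and $\omega\ne0$, finiteness was proved
by \citet{HamptonJensen2015} for central configurations, by
\citet{ArustamyanEtAl2021} for generic parameters, and by
\citet[Theorem~1.1]{Zhou2026} for all configurations with $n\ge2$. The
case $d=3$, $\alpha=1$, $\omega=0$ is the Morse--Cairns problem, solved
with an explicit bound by \citet{EncisoPeralta2026}. The last two proofs
take place on a compact algebraic curve, which is not available for
irrational $\alpha$. Theorem~\ref{thm:equilibria} contains both
finiteness statements. For Newtonian centers rotating in $\R^3$, it gives
finitely many equilibria unless all centers lie on the axis. It does not
improve the bounds for isolated equilibria of \citet{Zolotov2023}.

We now pass to dynamics. \citet{Saari1970} conjectured that only relative
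equilibria have constant moment of inertia. This holds for three bodies
\citep{Moeckel2008}, and \citet{MitraCao2026} recently treated four equal
masses in the plane. \citet{RobertsMelanson2007} introduced the
restricted version, in which the amended potential is assumed constant,
and proved it for two primaries in the plane.
\citet[Theorem~1.2]{Zhou2026} proved it for any number of primaries,
again in the plane. For $q=(x,y,z)\in\R^3$, put $Jq=(-y,x,0)$ and
\[
 r_j=|q-a_j|,\qquad U=\sum_{j=1}^n\frac{m_j}{r_j},\qquad
 \Omega=\frac{\omega^2}{2}(x^2+y^2)+U .
\]

\begin{theorem}[Spatial restricted Saari theorem]\label{thm:saari}
Let $n\ge1$ and $\omega\ne0$, and suppose that $a_1,\dots,a_n\in\R^3$ do
not all lie on the $z$-axis. For a collision-free solution of
\begin{equation}\label{eq:rotating}
 \ddot q+2\omega J\dot q=\nabla\Omega(q)
\end{equation}
on an open interval, the following are equivalent:
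\begin{enumerate}
\item $\Omega(q(t))$ is constant;
\item $|\dot q(t)|$ is constant;
\item $q(t)\equiv q_*$, where $\nabla\Omega(q_*)=0$.
\end{enumerate}
If all centers lie on the $z$-axis, the only further solutions with
constant $\Omega$ are uniform motions on horizontal circles centered on
that axis.
\end{theorem}

The centers need not be coplanar or central. If they are the $n=N-1\ge2$
primaries of a circular relative equilibrium, the exceptional case cannot
occur, and we obtain the conjecture for the spatial circular restricted
$N$-body problem.

Noncircular primaries have no autonomous amended potential. The relevant
statement is then Saari's homographic conjecture: a solution whose
configurational measure (potential times square root of moment of
inertia) is constant should be homographic
\citep{DiacuEtAl2008,FujiwaraEtAl2015}. Suppose that the primaries move
homographically, $Q_j=\varrho Ra_j$, with scale $\varrho(t)$, rotation
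$R(t)$, and the normalization of Section~\ref{sec:model}. Write the
position of the particle as $Q=\varrho Rq$. To first order in its mass,
the particle contributes to the configurational measure a constant
multiple of
\begin{equation}\label{eq:Psi}
 \Psi(q)=\tfrac12|q|^2+U(q).
\end{equation}
We take constancy of $\Psi$ as the restricted form of the hypothesis.

\begin{theorem}[Restricted homographic theorem]\label{thm:homographic}
Let $n\ge2$ primaries perform a circular, elliptic, parabolic, hyperbolic
or homothetic homographic motion. Along a collision-free motion of a
massless particle in $\R^3$, the function $\Psi(q)$ is constant if and
only if $q\equiv q_*$ with $\nabla\Psi(q_*)=0$. In that case all $n+1$
bodies move homographically.
\end{theorem}

In the plane of the primaries, $\Psi$ is the amended potential. Thus
Theorem~\ref{thm:homographic} contains the planar elliptic version of the
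conjecture. Off that plane, Theorems~\ref{thm:saari}
and~\ref{thm:homographic} have different hypotheses even for circular
primaries.

The planar proof of \citet{Zhou2026} excludes every zero of a distance on
a complex curve. In space this meets two obstacles. Arbitrarily many
distances can vanish at one finite complex position, and an orbit may be
Zariski dense in a surface. We avoid the first by studying $x^2+y^2$ or
$q\cdot q$, which can have poles only at infinity. There at most two
distances vanish, and the equations of motion exclude both possibilities.
For the second, we regard the surface as a curve over a field of
parameters, chosen so that the same local computations apply.

Several ideas come from earlier work. Velocity elimination is due to
\citet{RobertsMelanson2007}, and the study of vanishing distances at
infinity follows \citet{Zhou2026}. Our ends correspond to the transverse
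divisors of an orbit closure used by \citet{MitraCao2026}. In
Section~\ref{sec:equilibria}, the use of the function $S$ and its
estimate at finite positions are due to \citet{EncisoPeralta2026}. We
replace their compact curve by a maximum principle, and handle the
exceptional value $S=\omega^2$ by concavity.

Section~\ref{sec:model} derives the equations of motion.
Section~\ref{sec:elimination} eliminates the velocity and introduces the
valuations, and Section~\ref{sec:infinity} contains the local analysis at
infinity. The dynamical theorems are proved in
Section~\ref{sec:theorems}, and Theorem~\ref{thm:equilibria} is proved
independently in Section~\ref{sec:equilibria}. Section~\ref{sec:scope}
discusses sharpness.

\section{Central configurations and the restricted problem}
\label{sec:model}

\subsection{Homographic motions of the primaries}

Scale a central configuration in $\R^3$ so that
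\[
 \sum_{l\ne j}m_l\frac{a_l-a_j}{|a_l-a_j|^3}=-a_j\qquad(j=1,\dots,n).
\]
Its potential and its moment of inertia then have a common value $I_0$.
Adding a mass $m_0$ at $q$ increases the logarithm of the configurational
measure by $m_0\Psi(q)/I_0+O(m_0^2)$, which explains \eqref{eq:Psi}.

Homographic solutions in $\R^3$ are of two kinds
\citep[Chap.~V]{Wintner1941}. In a \emph{Keplerian} motion, the centers
lie in the plane $z=0$ and $Q_j=\varrho R(f)a_j$, where $R(f)$ is the
rotation by $f$ about the $z$-axis. After a rescaling, and a reversal of
time if necessary,
\[
 \varrho=\frac1{1+e\cos f},\qquad \varrho^2\dot f=1,\qquad e\ge0 .
\]
In a \emph{homothetic} motion, $R=\Id$ and
$\ddot\varrho=-\varrho^{-2}$; here we define $f$ by $\varrho^2\dot f=1$.
With primes denoting $d/df$, the function $u=1/\varrho$ satisfies
$u''=1-u$ in the first case and $u''=1$ in the second.

\subsection{The infinitesimal particle}

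Until the end of Section~\ref{sec:theorems}, $\Pi q=(x,y,0)$. For
$Q=\varrho Rq$ one has $\ddot Q=u^2\bigl(u(Rq)''-u''Rq\bigr)$, and the
gravitational acceleration is $u^2R\nabla U(q)$. Hence
\begin{align}
 q''+2Jq'+q-\Pi q&=\varrho\nabla\Psi(q)&&\text{(Keplerian)},
 \label{eq:kepler}\\
 q''&=\varrho\nabla\Psi(q)&&\text{(homothetic)}.\label{eq:homothetic}
\end{align}
If $\Psi$ is constant, the scalar product of \eqref{eq:kepler} with $q'$
shows that $|q'|^2+z^2$ is constant. Likewise, \eqref{eq:rotating} has
the Jacobi integral $\frac12|\dot q|^2-\Omega$. In \eqref{eq:rotating} we
take $\omega t$ as the new time and divide the masses by $\omega^2$, so
that $\omega=1$.

Dot products and squares of vectors will be complex bilinear. Write
$a_j=(x_j,y_j,z_j)$ and
\[
 \zeta=x+\ii y,\qquad \eta=x-\ii y,\qquad
 \mu_j=\frac{m_j}{r_j^3},\qquad S=\sum_j\mu_j .
\]
The operator $J$ multiplies $\zeta,\eta,z$ by $\ii,-\ii,0$. We must study
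nonconstant real solutions of two systems, in which $c$ and $k>0$ are
constants.

\emph{Problem I.} The centers are arbitrary, $\varrho=1$, and
\begin{equation}\label{eq:I}
 q''+2Jq'-\Pi q=-\sum_j\mu_j(q-a_j),\qquad
 \tfrac12\zeta\eta+U=c,\qquad q'^2=k .
\end{equation}

\emph{Problem II.} The $n\ge2$ centers lie in the plane $z=0$, and
\begin{equation}\label{eq:II}
 \begin{gathered}
 q''+2Jq'+q-\Pi q=\varrho\Bigl(q-\sum_j\mu_j(q-a_j)\Bigr),\\
 \tfrac12q^2+U=c,\qquad q'^2+z^2=k .
 \end{gathered}
\end{equation}
The vertical component of this equation of motion is
\begin{equation}\label{eq:z}
 z''+z=\varrho(1-S)z .
\end{equation}

\section{Eliminating the velocity}\label{sec:elimination}

\subsection{The field of a solution}

Fix a nonconstant solution of either problem. It is real analytic. Put
$E=\exp(\ii f)$ in Problem~II with $e>0$, and $E=1$ otherwise, so that
$\varrho\in\C(E)$. Let $K$ be the field of meromorphic functions of time
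generated over $\C$ by $E$, the $r_j$, and the components of $q$ and
$q'$. It is closed under differentiation.

\begin{lemma}\label{lem:algebraic}
The field $K$ is algebraic over $K_0=\C(E,x,y)$.
\end{lemma}

\begin{proof}
Put $K_1=K_0(z,r_1,\dots,r_n)$. If $z$ were transcendental over $K_0$,
then $K_1$ would have a valuation, trivial on $K_0$, at which $z$ has a
pole. Every $r_j$ would have a pole there, and $U$ a zero. In Problem~II
this contradicts $\frac12q^2+U=c$. In Problem~I we have $U\in K_0$, so it
forces $U=0$, which is absurd. Thus $K_1$ is algebraic over $K_0$.

Let $g$ and $H$ be the gradient and Hessian of $\Omega$, respectively
$\Psi$, along the solution. Their entries lie in $K_1$. If $\Pi g=0$,
then $\Pi q'+2Jq$ is constant, and $x',y',z'^2\in K_1$. Suppose
$\Pi g\ne0$. Differentiating the constant potential twice shows that
$v=q'$ satisfies
\[
 g\cdot v=0,\qquad v^2=k_1,\qquad v\cdot Hv+2Jg\cdot v=k_2,
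\]
with $k_1,k_2\in K_1$. Since $g$ and $q'$ are real and nonzero,
$g^2\ne0$ and $k_1\ne0$. So the first two equations define a smooth conic
over $\overline{K_1}$, which spans the plane $g^\perp$. If the third held
on the whole conic, comparison of $v$ and $-v$ would give $Jg\cdot v=0$
on $g^\perp$. This fails for $v=Jg$. The three equations therefore have
finitely many solutions, and $q'$ is algebraic over $K_1$.
\end{proof}

Put $\sigma=\zeta/\eta$ when $\eta\neq0$. According as $K$ has
transcendence degree $0$, $1$ or $2$ over $\C(E)$, define
\[
 F=\C,\qquad F=\C(E),\qquad F=\C(E,\sigma).
\]
In each case $K$ is a function field in one variable over $F$, and some
component of $q$ is transcendental over $F$.

\subsection{Places and ends}

A \emph{place} is a discrete valuation $\ord$ of $K$ that is trivial on
$F$. Put $\nm\phi=2^{-\ord\phi}$. The norm of a vector is the largest
norm of its components; it is unaffected by constant invertible linear
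maps. We call $\phi$ \emph{large}, \emph{bounded} or \emph{small} if
$\nm\phi>1$, $\nm\phi\le1$ or $\nm\phi<1$. The symbols $O$ and $o$
compare norms, and $\phi\sim\psi$ means $\phi-\psi=o(\psi)$. An element
transcendental over $F$ is large at some place, while a nonzero element
algebraic over $F$ has norm one at every place
\citep[\S1.1]{Stichtenoth2009}.

Fix a place and a uniformizer $\tau$. Let $\sigma_l$ run over the
nonconstant generators of $F$ listed above. Together with $\tau$ they
form a transcendence basis of $K$ over $\C$, so
\[
 \phi'=\tau'\,\partial_\tau\phi+\sum_l\sigma_l'\,\partial_{\sigma_l}\phi .
\]
The completion of $K$ is a field of Laurent series in $\tau$ over a
finite extension of $F$, and $\partial_{\sigma_l}$ acts on the
coefficients. With $\theta=\tau'/\tau$ and
$\Theta=\max\{\nm\theta,\nm{\sigma_l'}\}$, it follows that
\begin{equation}\label{eq:rate}
 \nm{\phi'}\le\Theta\nm\phi\qquad(\phi\in K).
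\end{equation}
We call the place an \emph{end} if $\nm{\sigma_l'}<\Theta$ for all $l$.
When $F=\C$, every place is an end. At an end, for $\phi\ne0$,
\begin{equation}\label{eq:end}
 \phi'=(\ord\phi)\,\theta\phi+o(\theta\phi).
\end{equation}
Thus equality holds in \eqref{eq:rate} if $\nm\phi\ne1$, and
$\nm{\phi'}<\Theta$ if $\phi$ is bounded.

At an end with $\Theta>1$, put $\eps=-1/(\theta\ord\theta)$, and define
the \emph{exponent} $\nu(\phi)=\ord\phi/\ord\eps$. One may think of
$\eps$ as the time to a singularity. We have $\nm\eps=1/\Theta$, and two
applications of \eqref{eq:end} give
\begin{equation}\label{eq:exponent}
 \phi'=\bigl(\nu+o(1)\bigr)\frac{\phi}{\eps},\qquad
 \phi''=\bigl(\nu(\nu-1)+o(1)\bigr)\frac{\phi}{\eps^2},
 \qquad \nu=\nu(\phi).
\end{equation}
At such an end we also have
\begin{equation}\label{eq:scale}
 1\le\nm\varrho\le\Theta^2 .
\end{equation}
This is trivial if $\varrho=1$. Otherwise $E'=\ii E$ and \eqref{eq:end}
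force $\nm E=1$, so $u=1/\varrho$ is bounded. If $u$ is small, then
$1=\nm{u''}\le\Theta^2\nm u$.

\subsection{Positions at infinity}

Consider a place at which $L=\nm q>1$. We write $O(L)$ for a quantity of
norm at most $L$. Given a real line $\cL$, choose real orthonormal affine
coordinates $(X,Y,Z)$ with $\cL$ as $X$-axis, taking $Z=z$ in Problem~II,
where $\cL$ will be horizontal. Put $V=Y+\ii Z$ and $W=Y-\ii Z$. If $X$
and $VW$ are bounded, then one of $V,W$ has norm $L$ and the other has
norm at most $1/L$. Hence
\begin{equation}\label{eq:line}
 \nm Y=L,\qquad Z\sim\pm\ii Y,\qquad
 \nm{q'^2}=\nm{X'^2+V'W'}\le\Theta^2 .
\end{equation}
In Problem~II we have $q'^2=k-z^2$, and therefore
\begin{equation}\label{eq:lineII}
 \nm z=L\le\Theta .
\end{equation}

\emph{Two small distances.} If $r_i$ and $r_j$ are small, $i\ne j$,
choose $\cL$ so that $a_i,a_j$ have coordinates $(\pm b,0,0)$. Then
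$r_i^2,r_j^2=(X\mp b)^2+VW$, so
\begin{equation}\label{eq:two}
 X=o(1),\qquad VW\sim-b^2,
\end{equation}
and \eqref{eq:line} applies. A further center on $\cL$, at $X=X_l$, has
$r_l^2\sim X_l^2-b^2\ne0$. A center off $\cL$ has $\nm{r_l^2}=L$. So no
third distance is small.

\emph{One small distance.} If $r=r_i$ is the only small distance, write
$m=m_i$ and $p=q-a_i$. Let $\xi,\chi,h$ be the $\zeta$-, $\eta$- and
$z$-components of $p$. Then $\xi\chi+h^2=r^2$, $S=m/r^3+O(1)$ and
$U=m/r+O(1)$. The vector $G=\sum_{j\ne i}\mu_j(a_i-a_j)$ is bounded, and
the equations of motion become
\begin{align}
 p''+2Jp'-\Pi p&=-Sp+\Pi a_i-G&&\text{(Problem I)},\label{eq:pI}\\
 p''+2Jp'+p-\Pi p&=\varrho\bigl((1-S)p+a_i-G\bigr)
 &&\text{(Problem II)}.\label{eq:pII}
\end{align}
If $\Theta\le1$, their left sides are $O(L)$. Since $S$ is large,
\begin{equation}\label{eq:slow}
 \Theta\le1\quad\Longrightarrow\quad
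 \varrho S\text{ is bounded and }\varrho\text{ is small}.
\end{equation}

\begin{lemma}\label{lem:ends}
A place at which $q$ is large is an end in each of the following cases:
\begin{enumerate}
\item[(a)] some distance $r_i$ is small;
\item[(b)] in Problem~II, $q^2$ and $r_i$ are bounded for some
$a_i\ne0$.
\end{enumerate}
In case \textup{(b)}, \eqref{eq:lineII} holds.
\end{lemma}

\begin{proof}
In case (b), $a_i\cdot q$ is bounded. So $X$ and $VW$ are bounded for
$\cL=\R a_i$, which gives \eqref{eq:lineII}. If $F=\C$, nothing more is
needed. Otherwise $E,\varrho\in F$, so $\nm{E'}\le1$ and
$\nm\varrho=1$.

Suppose $F=\C(E)\ne\C$; we are then in Problem~II. By \eqref{eq:lineII}
in case (b) or for two small distances, and by \eqref{eq:slow} for one
small distance, $\Theta>1\ge\nm{E'}$. The place is an end.

Suppose $F=\C(E,\sigma)$, so that $\nm\zeta=\nm\eta$. Define
$p,\xi,\chi,h$ as above. Since $\xi\chi+h^2=r_i^2$ is bounded, all three
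components have norm $L$. The quotient $s=h/\chi$ satisfies
$s^2=-\sigma+o(1)$, so its residue is transcendental over $\C$. For a
constant vector $v\ne0$, the quotient $v\cdot p/\chi$ is, up to $o(1)$, a
nonzero polynomial in $s$. Hence $\nm{v\cdot q}=L$. This rules out (b),
and shows that $r_j$ is large for $j\ne i$. By \eqref{eq:slow},
$\Theta>1$. Substituting $h=s\chi$ and $\xi=r_i^2/\chi-s^2\chi$ gives
\[
 q'^2=\xi'\chi'+h'^2=\chi'\,(r_i^2/\chi)'+\chi^2s'^2 .
\]
As $\nm{q'^2}\le L^2$, we get $L^2\nm{s'}^2\le\max\{L^2,\Theta^2\}$, and
so $\nm{s'}<\Theta$. Since $\sigma+s^2$ is small, \eqref{eq:rate} yields
$\nm{\sigma'}<\Theta$. Also $\nm{E'}<\Theta$, so the place is an end.
\end{proof}

\section{Vanishing distances at complex infinity}\label{sec:infinity}

\begin{proposition}\label{prop:infinity}
In Problems~I and~II, no distance is small at a place where $q$ is large.
In particular, $U$ is bounded at every such place.
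\end{proposition}

A place violating the proposition is an end by Lemma~\ref{lem:ends}, and
has exactly one or two small distances. We fix such an end, and exclude
the possibilities in four lemmas. For a single small distance we use the
angular momentum $\ell=Jp\cdot(p'+Jp)$. Direct differentiation gives
\begin{equation}\label{eq:LJ}
 \begin{gathered}
 \ell'=Jp\cdot(p''+2Jp'),\\
 \tfrac12(r^2)''=p'^2+p\cdot(p''+2Jp')+2\ell-2\xi\chi .
 \end{gathered}
\end{equation}

\subsection{Constant amended potential}

\begin{lemma}
In Problem~I there cannot be exactly one small distance.
\end{lemma}

\begin{proof}
By \eqref{eq:slow}, $\Theta>1$. By \eqref{eq:pI} and
\eqref{eq:exponent}, each nonzero $\phi\in\{\xi,\chi,h\}$ satisfies
\[
 \bigl(\nu(\nu-1)\eps^{-2}+S+o(\eps^{-2})\bigr)\phi=O(1),
 \qquad\nu=\nu(\phi).
\]
Let $-\gamma<0$ be the exponent of a largest component. Then
\begin{equation}\label{eq:SI}
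 S\sim-\gamma(\gamma+1)\eps^{-2},\qquad \nu(r)=\tfrac23 .
\end{equation}
Every component therefore has exponent $-\gamma$ or $1+\gamma$, or is
$O(\eps^2)$. In particular, its exponent is $-\gamma$ or exceeds $1$
(we allow $\nu(0)=\infty$).

Suppose $\nu(h)>1$. Then $h'$ is small, so $\xi'\chi'\sim k$ and
$\nu(\xi)+\nu(\chi)=2$. This gives $\nu(r^2)=\nu(\xi\chi+h^2)=2$,
contrary to \eqref{eq:SI}.

Suppose $\nu(h)=-\gamma$. Then $\xi\chi\sim-h^2$ has norm $L^2$, and the
potential condition gives $\xi\chi\sim\zeta\eta\sim-2m/r$. By
\eqref{eq:pI} and \eqref{eq:LJ}, $\ell'=O(L)$, and hence $\ell=O(L)$ by
\eqref{eq:end}. Therefore
\[
 \tfrac12(r^2)''=-\xi\chi-\frac mr+O(L)\sim\frac mr .
\]
Since $\nu(r^2)=4/3$, the left side is $\sim\frac29r^2\eps^{-2}$. Thus
$S\sim\frac29\eps^{-2}$, whereas the coefficient in \eqref{eq:SI} is
negative.
\end{proof}

\begin{lemma}
In Problem~I there cannot be two small distances.
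\end{lemma}

\begin{proof}
By \eqref{eq:two} and \eqref{eq:end}, $\nm{V'W'}=\Theta^2$ and
$\nm{X'}<\Theta$. So $X'^2+V'W'=k$ forces $\Theta=1$. The equation of
motion now gives
\[
 \mu_i(q-a_i)+\mu_j(q-a_j)=O(L).
\]
Its $Y$-component shows that $\mu_i+\mu_j$ is bounded, and its
$X$-component then shows that $\mu_i-\mu_j=O(L)$. Hence
$\nm U\le L^{1/3}$. Also $q^2=r_i^2+2a_i\cdot q-a_i^2=O(L)$, so
$z^2=q^2-2c+2U=O(L)$.

If $\cL$ were not vertical, $z$ would be a nontrivial real combination of
$Y$ and $Z$ plus a bounded term, and \eqref{eq:line} would give
$\nm z=L$. So $\cL$ is vertical, and $z$ and $z''$ are bounded. The
equation $z''=-\sum_l\mu_l(z-z_l)$ then shows that $\mu_i-\mu_j$ is
bounded. Thus $\mu_i$ is bounded, although $r_i$ is small.
\end{proof}

\subsection{Constant configurational measure}

\begin{lemma}
In Problem~II there cannot be two small distances.
\end{lemma}

\begin{proof}
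Again $\nm{V'W'}=\Theta^2$ and $\nm{X'}<\Theta$. Now
$V'W'\sim-z^2\sim Y^2$, so $\Theta=L>1$. The exponents of $V,W$ are $-1$
and $1$ in some order. Hence $V'W'\sim b^2\eps^{-2}$ and
$Y\sim\pm b/\eps$. Equation \eqref{eq:z} and the $X$-component of
\eqref{eq:II} read
\begin{gather*}
 \varrho\bigl(O(1)-\mu_i-\mu_j\bigr)\sim2\eps^{-2},\\
 \varrho\bigl(O(1)-(\mu_i+\mu_j)X+b(\mu_i-\mu_j)\bigr)
 =X''\pm2Y'\sim\pm2b\eps^{-2}.
\end{gather*}
By \eqref{eq:scale}, both $\varrho\mu_i$ and $\varrho\mu_j$ are
$O(\eps^{-2})$. As $\mu_i$ is large, $\varrho=o(\eps^{-2})$. Consequently
\[
 \varrho(\mu_i+\mu_j)\sim-2\eps^{-2},\qquad
 \varrho(\mu_i-\mu_j)\sim\pm2\eps^{-2}.
\]
So exactly one of $\varrho\mu_i,\varrho\mu_j$ has norm $\Theta^2$, and
$\nm{r_i}\ne\nm{r_j}$. Using $\nm\varrho\ge1$, we obtain
$1<\nm U\le L^{2/3}$. But $2c-2U=q^2=2a_i\cdot q+O(1)$ is a constant
multiple of $Y$ plus a bounded term. It is therefore bounded or has norm
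$L$, a contradiction.
\end{proof}

\begin{lemma}
In Problem~II there cannot be exactly one small distance.
\end{lemma}

\begin{proof}
Put $A=a_i\cdot p$ and $B=a_i\cdot Jp$. The potential condition gives
\begin{equation}\label{eq:A}
 A=-\frac mr+O(1).
\end{equation}
Thus $a_i\ne0$, and $A,B$ are linear coordinates for $\Pi p$. Since
$z^2=r^2-\xi\chi$, we have $L=\max\{\nm A,\nm B\}$.

\emph{Case 1: $\Theta>1$.} Let $-\gamma$ be the exponent of a largest
component of $p$, and put $\nu=\nu(r)$. By \eqref{eq:pII} and
\eqref{eq:scale},
\begin{equation}\label{eq:SII}
 \varrho S\sim-\gamma(\gamma+1)\eps^{-2},\qquad
 \frac{\varrho m}{r}\sim-\gamma(\gamma+1)\frac{r^2}{\eps^2},\qquad
 0<\nu\le\tfrac23 .
\end{equation}
The identity $2p\cdot(a_i-a_j)=r_j^2-r^2-(a_i-a_j)^2$ shows that
$p\cdot G$ is bounded. Insert \eqref{eq:pII}, \eqref{eq:A} and
$p'^2=k-z^2$ into \eqref{eq:LJ}. The terms $-2z^2-2\xi\chi$ combine to
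$-2r^2$, and we find
\begin{equation}\label{eq:LJII}
 \ell'=\varrho(B-Jp\cdot G),\qquad
 \tfrac12(r^2)''=2\ell-\frac{2\varrho m}{r}+O(\varrho).
\end{equation}

Suppose $\nm A=L$, so that $\gamma=\nu$. Then $\ell'=O(\varrho/r)$, and
hence $\ell=o(\varrho/r)$ by \eqref{eq:end}. Comparing coefficients of
$r^2/\eps^2$ in \eqref{eq:LJII} gives $\nu(2\nu-1)=2\nu(\nu+1)$. This
forces $\nu=0$, contrary to \eqref{eq:SII}.

Suppose $\nm A<L$, so that $\nu(B)=-\gamma<-\nu=\nu(A)$. The scalar
product of \eqref{eq:pII} with $a_i$ gives
$A''+2B'\sim\gamma(\gamma+1)A/\eps^2$, that is,
\[
 -2\gamma\frac B\eps\sim
 \bigl(\gamma(\gamma+1)-\nu(\nu+1)\bigr)\frac A{\eps^2}.
\]
Therefore $\gamma=\nu+1$ and $B\sim-A/\eps\sim m/(r\eps)$. For $j\ne i$,
$r_j^2$ is a nontrivial combination of $A$ and $B$ plus a bounded term,
so it is large. Thus $G$ is small and $\ell'\sim\varrho m/(r\eps)$. This
has norm greater than $\Theta$, so $\ell$ is large. By \eqref{eq:SII},
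$\varrho/r$ has exponent $2\nu-2$, and hence
$\ell\sim\varrho m/((2\nu-2)r)$. Now \eqref{eq:LJII} yields
\[
 \nu(2\nu-1)=\Bigl(2+\frac1{1-\nu}\Bigr)\gamma(\gamma+1).
\]
The left side is less than $1$ and the right side exceeds $4$.

\emph{Case 2: $\Theta\le1$.} By \eqref{eq:slow}, $\varrho$ is small. So
$e>0$, $\nm E\ne1$ and $\Theta=1$. Put $\kappa(\phi)=\ord\phi/\ord E$.
Then \eqref{eq:end} becomes $\phi'=(\ii\kappa(\phi)+o(1))\phi$. Since
$|\kappa(\varrho)|=1$ and $\varrho S$ is bounded, \eqref{eq:A} gives
$|\kappa(A)|\le1/3$.

If $z$ were small, then $\xi\chi$ and $k=\xi'\chi'+z'^2+z^2$ would be
small. Hence $\nm z\ge1$ and $\xi\chi\sim-z^2$. Write
$\kappa(z)=\kappa_0$, $\kappa(\xi)=\kappa_0+\kappa_1$ and
$\kappa(\chi)=\kappa_0-\kappa_1$. Then
\[
 k=\bigl(1-\kappa_1^2+o(1)\bigr)z^2,
\]
so $\kappa_0=0$ or $\kappa_1=\pm1$. As $q$ is large, $\kappa_1\ne0$ in
both cases. Thus $\nm\xi\ne\nm\chi$, and $\nm A$ equals the greater of
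these norms. It follows that $|\kappa_0|+|\kappa_1|\le1/3$, and so
$\kappa_0=0$. Equation \eqref{eq:z} now gives $\varrho(1-S)\sim1$. The
component of \eqref{eq:pII} for the larger of $\xi,\chi$ then gives
$-\kappa_1^2-2\kappa_1=1$. Hence $\kappa_1=-1$, a contradiction.
\end{proof}

This completes the proof of Proposition~\ref{prop:infinity}.

\section{The restricted theorems}\label{sec:theorems}

\subsection{Constant amended potential forces stationarity}

\begin{proof}[Proof of Theorem~\ref{thm:saari}]
The Jacobi integral shows that the first two conditions are equivalent,
and the third implies both. Consider a nonconstant solution of Problem~I.
By Proposition~\ref{prop:infinity}, $\zeta\eta=2c-2U$ is bounded wherever
$q$ is large. It is trivially bounded at all other places, so it is
algebraic over $F$. If $x,y$ were algebraically independent, so would be
$\zeta\eta$ and $\sigma$. Hence $F=\C$, the product $\zeta\eta$ is
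constant, and $U$ is a positive constant.

Suppose that $z$ is large at some place. There
$\nm{\zeta'\eta'}\le\Theta^2$ and $\nm{z'}=\Theta\nm z>\Theta$. So
$\zeta'\eta'+z'^2=k$ forces $\Theta\nm z=1$, and $\Theta<1$. All $\mu_j$
are bounded by Proposition~\ref{prop:infinity}. Therefore
$z''=-Sz+O(1)$, which shows that $S$ is small. Next,
$\zeta''+2\ii\zeta'-\zeta=-S\zeta+O(1)$ shows that $\zeta$ is bounded,
and the same holds for $\eta$. Then every $r_j$ is large and $U$ is
small, which is impossible. Hence $z$ is constant, and $q$ moves
uniformly on a horizontal circle centered on the axis.

It remains to show that all centers lie on the axis. By analytic
continuation along the circle, $U$ stays constant and the circle contains
no center. In terms of the polar angle $\varphi$,
\[
 r_j^2=A_j-B_j\cos(\varphi-\varphi_j),\qquad A_j>B_j\ge0,
\]
where $B_j=0$ exactly when $a_j$ is on the axis. If some $B_j$ is
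positive, choose $i$ minimizing $A_i/B_i=\cosh w$, with $w>0$. On the
strip $|\operatorname{Im}\varphi|<w$, every $r_j^2$ has positive real
part. So $U$ continues to the strip as a constant, and each of its terms
has positive real part. But $m_i/r_i\to+\infty$ as
$\varphi\to\varphi_i+\ii w$ vertically. This contradiction finishes the
proof.
\end{proof}

\subsection{Constant configurational measure forces homographic motion}

\begin{proof}[Proof of Theorem~\ref{thm:homographic}]
It suffices to show that constancy of $\Psi$ implies constancy of $q$.
Indeed, for constant $q$ in the Keplerian case, \eqref{eq:z} reads
$(S+e\cos f)z=0$, which forces $z=0$. Then \eqref{eq:kepler} or
\eqref{eq:homothetic} gives $\nabla\Psi(q)=0$.

\emph{Homothetic primaries.} By \eqref{eq:homothetic}, $|q'|$ is
constant. The level of $\Psi$ is compact and contains no center. By
analyticity, the solution continues on this level for as long as the
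primary motion exists. That motion has a total collision at a finite
time $t_0$, in the past or the future, and $\varrho$ is comparable to
$|t-t_0|^{2/3}$ near $t_0$. Hence $|f|\to\infty$, while
$\int\varrho\,df=\int dt/\varrho$ converges. By \eqref{eq:homothetic},
$q'$ has a limit. The limit is zero because $q$ is bounded. So
$q'\equiv0$.

\emph{Keplerian primaries.} Suppose that Problem~II has a nonconstant
solution. By Proposition~\ref{prop:infinity}, $q^2=2c-2U$ is bounded at
every place. Thus $q^2$ and $U$ are algebraic over $F$. So is
\[
 U_*=\sum_{a_j\ne0}\frac{m_j}{r_j},
\]
since a center at the origin has $r_j^2=q^2$. As $n\ge2$, we have
$U_*\ne0$, and so $\nm{U_*}=1$ at every place.

We claim that $\varrho$ is large wherever $q$ is large. At such a place,
$r_i$ is bounded for some $a_i\ne0$, because $\nm{U_*}=1$. By
Lemma~\ref{lem:ends}(b), the place is an end with $1<\nm z\le\Theta$. So
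\eqref{eq:z} gives $\nm{\varrho(1-S)}=\Theta^2>1$. Since $S$ is bounded
by Proposition~\ref{prop:infinity}, the claim follows. There is a place
where $q$ is large, so $\varrho\notin F$. Hence $e>0$ and $F=\C$.

Choose a place at which $E$ is large. There $\Theta=1$ and $\varrho$ is
small, so $q$ is bounded by the claim. Thus $q'$ and $q''$ are small,
$z^2\sim k$, and \eqref{eq:z} gives $\varrho(1-S)\sim1$. In particular,
some distance is small. Since $U$ is bounded, at least two are small. Use
the coordinates $(X,Y,z)$ attached to two such centers, $(\pm b,0,0)$.
Then $X$ is small and $Y^2+z^2\sim-b^2$, so
\[
 Y\sim\pm\ii\sqrt{b^2+k}.
\]
Any further center $(X_l,Y_l,0)$ has
$r_l^2=X_l^2+Y_l^2-b^2-2Y_lY+o(1)$. This can be small only if $Y_l=0$ and
$X_l=\pm b$. So all the other $\mu_l$ are bounded, and the $Y$-component
of \eqref{eq:II} becomes
\[
 o(1)=\varrho\bigl((1-S)Y+O(1)\bigr)\sim Y .
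\]
This contradicts $\nm Y=1$.
\end{proof}

\section{Equilibrium finiteness}\label{sec:equilibria}

We return to the setting of \eqref{eq:Omega-alpha}. In this section
$|\cdot|$ is the Hermitian norm, and $O$ has its usual meaning. Put
$\beta=1+\alpha/2$ and $R_j=(q-a_j)^2$. The critical points are the real
solutions of
\begin{equation}\label{eq:critical}
 \omega^2\Pi q=\sum_j\mu_j(q-a_j)
\end{equation}
with $\mu_j=\alpha m_jR_j^{-\beta}$. To include all branches at once, let
$\cC$ be the set of $(q,\mu)\in\C^d\times\C^n$ that satisfy
\eqref{eq:critical} and
\[
 R_j\ne0,\qquad|\mu_j|=\alpha m_j|R_j|^{-\beta}\qquad(j=1,\dots,n).
\]
As before, $S=\sum_j\mu_j$.

\subsection{A uniform estimate on all branches}

\begin{lemma}\label{lem:estimate}
The function $(1+|q|)^{1/2}\,|S(S-\omega^2)|$ is bounded on $\cC$.
\end{lemma}

\begin{proof}
It suffices to prove boundedness along a subsequence of any given
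sequence in $\cC$.

Suppose $q\to q_0\in\C^d$, and let $I=\{j:R_j(q_0)=0\}$. The $\mu_j$ with
$j\notin I$ are bounded, and hence so is $\sum_{j\in I}\mu_j(q-a_j)$. We
may assume $I\ne\emptyset$. If $q_0$ were real, then $I=\{i\}$ and
$q_0=a_i$, and
$|\mu_i||q-a_i|\ge\alpha m_i|q-a_i|^{-1-\alpha}$ would tend to infinity.
So $v=\operatorname{Im}q_0\ne0$. For $j\in I$, the imaginary part of
$R_j(q_0)=0$ gives $v\cdot a_j=v\cdot\operatorname{Re}q_0$. Thus
$v\cdot(q-a_j)$ is independent of $j\in I$ and tends to $\ii|v|^2$.
Taking the scalar product with $v$ shows that $\sum_{j\in I}\mu_j$ is
bounded, and so is $S$.

Suppose $|q|\to\infty$ and $q/|q|\to w$. We may assume that
$I=\{j:|R_j|\le|q|^{1/2}\}$ is fixed. For $j\notin I$ we have
$\mu_j=O(|q|^{-1/2})$, which settles the case $I=\emptyset$. Otherwise
$w^2=0$, and $w\cdot(a_i-a_j)=0$ for $i,j\in I$. The real and imaginary
parts of $w$ span a real two-dimensional plane. Since $\Pi$ has corank at
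most one, this plane contains a vector $v\ne0$ with $\Pi v=v$. Then
$v\cdot w\ne0$, and $v\cdot a_j$ is independent of $j\in I$. For
$i\in I$, equation \eqref{eq:critical} gives
\[
 \omega^2\,v\cdot q=v\cdot(q-a_i)\sum_{j\in I}\mu_j+O(|q|^{1/2}).
\]
Hence $S=\omega^2+O(|q|^{-1/2})$.
\end{proof}

\subsection{A maximum principle on the nonisolated locus}

A point $(q_0,\mu^0)\in\cC$ determines holomorphic germs
$\mu_j(q)=\mu_j^0\,(R_j(q)/R_j(q_0))^{-\beta}$, where the power equals
$1$ at $q_0$. Since $\beta$ is real, they satisfy the modulus condition
that defines $\cC$. Let $\cC^*$ consist of the points for which $q_0$ is
a nonisolated solution of the resulting holomorphic system
\eqref{eq:critical}. We use basic facts on complex analytic sets
\citep[Chap.~1]{Chirka1989}. Each point of $\cC^*$ is the center of a
holomorphic disc in $\cC^*$ on which $q$ is nonconstant. Moreover,
$\cC^*$ is closed in $\cC$. Indeed, if the system has no solution on a
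small sphere about $q_0$, the same is true of nearby systems. Their
solutions in the ball then form a compact analytic set, which is finite.

\begin{lemma}\label{lem:maximum}
On $\cC^*$ one has $S\in\{0,\omega^2\}$.
\end{lemma}

\begin{proof}
Put $\Phi=|S(S-\omega^2)|\prod_j|R_j|^{1/(8n)}$. By
Lemma~\ref{lem:estimate}, $\Phi$ tends to zero on $\cC$ as
$|q|\to\infty$ or as some $R_j\to0$. If $\Phi$ does not vanish
identically on $\cC^*$, it therefore attains its maximum over $\cC^*$ on
a nonempty compact set. Choose a point of this set with $|q|$ maximal,
and a disc centered at it as above. On the disc, $\Phi$ is the modulus of
a holomorphic function, so it is constant by the maximum principle. Then
$|q|$ has a maximum at the center of the disc. This is impossible for a
nonconstant holomorphic map.
\end{proof}

\subsection{Completion of the finiteness proof}

\begin{proof}[Proof of Theorem~\ref{thm:equilibria}]
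The real critical set is compact. Indeed, it cannot accumulate at a
center. By \eqref{eq:critical}, $q-\Pi q$ is a convex combination of the
$a_j-\Pi a_j$, and for $\omega=0$ the point $q$ lies in the convex hull
of the centers. For $\omega\ne0$, $\Pi q$ is bounded because all $\mu_j$
tend to zero at real infinity.

The isolated points of a complex analytic set form a locally finite set.
So only finitely many real critical points lie outside $\cC^*$. At the
others, $S>0$ and Lemma~\ref{lem:maximum} give $S=\omega^2$. This proves
the theorem for $\omega=0$. It remains to treat the real critical points
with $S=\omega^2>0$.

Let $z$ and $z_j$ be the coordinates of $q$ and $a_j$ along $\ker\Pi$; if
$\Pi=\Id$, set them equal to zero. Then \eqref{eq:critical} says that
$\omega^2z=\sum_jz_j\mu_j$ and that $\mu$ belongs to
\[
 \Delta=\Bigl\{\mu\in(0,\infty)^n:\ \sum_j\mu_j=\omega^2,\quad
 \sum_j\mu_j\Pi a_j=0\Bigr\}.
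\]
This set is bounded, convex and relatively open, and we may assume that
it is nonempty. For $z\in\R$, define
\[
 \mathcal G_z(\mu)=\sum_j\Bigl(\frac{\beta}{\beta-1}
 (\alpha m_j)^{1/\beta}\mu_j^{1-1/\beta}-(|a_j|^2-2zz_j)\mu_j\Bigr).
\]
Its Hessian is negative definite, and $\partial_j\mathcal G_z\to+\infty$
as $\mu_j\to0$. Hence its restriction to $\Delta$ has exactly one
critical point $\mu(z)$, which is real analytic in $z\in\R$. At an
equilibrium,
\begin{equation}\label{eq:dual}
 \partial_j\mathcal G_z(\mu)=R_j-|a_j|^2+2zz_j
 =|q|^2-2\,\Pi q\cdot\Pi a_j .
\end{equation}
This covector annihilates the tangent space of $\Delta$, so
$\mu=\mu(z)$. The equation $\omega^2z=\sum_jz_j\mu_j(z)$ has a bounded
analytic right side, and hence finitely many real solutions.

For each solution, the numbers \eqref{eq:dual} are determined. Their
average with weights $\mu_j/\omega^2$ is $|q|^2$. Thus $z$, $|q|$ and all
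$\Pi q\cdot\Pi a_j$ are determined, and these fix $q$ up to $O(\cN)$.
Finally, $O(\cN)$ is finite when $\dim\cN\le1$.
\end{proof}

\section{Scope, sharpness, and the role of the assumptions}
\label{sec:scope}

\subsection{The symmetric exceptions occur}

Suppose that all centers lie on the $z$-axis. For any horizontal radius,
the intermediate value theorem gives a height at which
$\sum_j\mu_j(z-z_j)=0$. Uniform motion on that circle, with an angular
velocity $\omega_1$ satisfying $(\omega_1+\omega)^2=S$, solves
\eqref{eq:rotating} with constant $\Omega$. So the exception in
Theorem~\ref{thm:saari} occurs for every axial configuration.

Likewise, orbits cannot be replaced by points in
Theorem~\ref{thm:equilibria}. For two primaries in $\R^3$, rotating a
triangular Lagrange point about their line gives a circle of critical
points of $\Psi$.

\subsection{Three is the largest dimension for stationarity}

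Let two equal primaries rotate in a plane in $\R^4$. A particle can move
on a circle about the origin in the orthogonal plane, with angular speed
$\sqrt S$. Both $\Omega$ and $\Psi$ are constant along this motion, which
is not stationary in the frame of the primaries. Hence the conclusions of
Theorems~\ref{thm:saari} and~\ref{thm:homographic} fail in every
dimension greater than three.

\subsection{What is not proved}

Theorem~\ref{thm:equilibria} is qualitative. It does not decide the
question of \citet{ArustamyanEtAl2021} whether the maximal number of
planar Newtonian equilibria is $5n-5$. The two dynamical theorems are
proved only for the Newtonian exponent, and make no claim about Saari's
conjectures when all masses are positive.

\end{document}
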